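\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\sq}{\sqrt{-1}\,}
\newcommand{\ts}{\otimes}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Logarithmic vanishing via Serre duality]
{Logarithmic vanishing on compact K\"ahler manifolds via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vanishing theorem of Huang, Liu, Wan and
Yang for logarithmic differential forms on compact K\"ahler manifolds,
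in its full generality. For a suitable weight on the complement of the
divisor, smooth logarithmic forms and their Serre duals are both square
integrable. The Bochner--Kodaira--Nakano inequality then forces the
Serre pairing to be zero. No $L^2$ resolution of the logarithmic sheaf,
ramified covering or induction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Logarithmic forms have been a standard tool for studying the complement
of a normal crossing divisor since Deligne's work \cite{Del}. Norimatsu
\cite{Nor} extended the Akizuki--Kodaira--Nakano theorem to them, and
Esnault and Viehweg \cite{EV} derived many vanishing theorems on
projective manifolds from the Hodge theory of logarithmic complexes. On
K\"ahler manifolds, Huang, Liu, Wan and Yang \cite{HLWY} proved by
$L^2$ methods a common generalization of Norimatsu's theorem, Girbau's
theorem \cite{Gir} and a form of the Kawamata--Viehweg theorem. This
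paper gives a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HLWY}}]\label{main}
Let $D=\sum_{i=1}^sD_i$ be a simple normal crossing divisor on an
$n$-dimensional compact K\"ahler manifold $X$, and let $L$ and $N$ be
holomorphic line bundles on $X$. Assume that $L$ is nef and that the
$\R$-line bundle $N\ts\sO_X(\sum a_iD_i)$ is $k$-positive for some real
numbers $a_i\in[0,1]$. Then
\[
H^q(X,\Om_X^p(\log D)\ts L\ts N)=0\qquad\text{whenever } p+q\geq n+k+1.
\]
\end{theorem}

Put $Y=X\setminus D$ and $E=L\ts N$. The proof in \cite{HLWY}
identifies the group above with an $L^2$ cohomology group of $Y$, in
the spirit of Zucker \cite{Zuc}, by constructing a fine $L^2$
resolution of $\Om_X^p(\log D)\ts E$. This takes a Laurent series
analysis of holomorphic $L^2$ forms and a local $L^2$ Dolbeault lemma.
The latter needs a second pair of metrics on punctured polydiscs,
curvature bounds for the tangent bundle, and the Nakano positivity of
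an auxiliary vector bundle. The later extensions by Watanabe \cite{Wat}
and by Deng and Hao \cite{DH} also rest on $L^2$ resolutions.

We avoid the resolution altogether. By Serre duality on $X$, it is
enough to show that $\int_Yu\wedge v=0$ whenever $u$ is a smooth
Dolbeault representative of a class in the group above and $v$ is one
of a class in the dual group. For one explicit pair of metrics on $Y$
and $E|_Y$, we check that
\begin{enumerate}
\item[(a)] \emph{both} $u$ and $v$ are square integrable on $Y$;
\item[(b)] $u$ is an $L^2$ limit of forms $\bp f_\nu$, where each
$f_\nu$ has compact support in $Y$.
\end{enumerate}
Stokes' formula then gives
$\int_Yu\wedge v=\lim\int_Y\bp f_\nu\wedge v=0$. For (a), we move each
$a_i$ to a nearby $b_i$ in the open interval $(0,1)$, and use that
$|z|^{2b_i-2}$ and $|z|^{-2b_i}$ are both integrable on a disc.
Statement (b) follows from the Bochner--Kodaira--Nakano inequality for
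compactly supported forms. Apart from that inequality, we use only
Dolbeault's theorem and Serre duality for a vector bundle on a compact
manifold, and the smoothness of weakly harmonic forms. In particular,
we never solve a $\bp$-equation with estimates, and we need neither the
precise asymptotics nor the curvature of the K\"ahler metric on $Y$.

\medskip
\noindent\textbf{Remark.} The ingredients have the following sources.
Our metrics are a simplified form of those in \cite[Section 4]{HLWY},
where the coefficients $a_i$ are also perturbed. They combine a
Carlson--Griffiths potential \cite{CG} with Girbau's device of making a
K\"ahler metric out of the curvature form. The cutoff argument for (b)
is that of Andreotti and Vesentini \cite{AV}. The closest precedent we
know for our use of duality is Cao's proof of
\cite[Theorem 1.11]{Cao}, which follows ideas of \cite{LRW,CDHP}. There
a logarithmic form that is exact in the conic sense is shown to be
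exact in the usual sense by pairing it with a dual harmonic form, the
poles of the primitive being controlled on local ramified covers. Here
(a) makes any primitive unnecessary. This step is analogous to
Anderson's observation \cite{And} that the image of compactly supported
cohomology in de Rham cohomology injects into reduced $L^2$ cohomology.

\medskip
\noindent\textbf{Remark.} For ample $\mathbb{Q}$-divisors on projective
manifolds, Arapura, Matsuki, Patel and W{\l}odarczyk \cite{AMPW} gave
two algebraic proofs. One uses Kawamata coverings and Steenbrink's
vanishing theorem, and the other uses reduction to positive
characteristic. Both depend on $X$ being algebraic, which need not be
the case in Theorem \ref{main} when $k>0$.

\section{Preliminaries}

Throughout, $X$ and $D$ are as in Theorem \ref{main},
$Y=X\setminus D$, and $\omega_0$ is a K\"ahler form on $X$.

\subsection{Positivity of line bundles and $\R$-line bundles}
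\label{pos}
The curvature form of a Hermitian line bundle $(E,h)$ is given locally
by $\sq\Theta(E,h)=-\sq\p\bp\log h$. A line bundle $L$ on $X$ is
\emph{nef} if for every $\varepsilon>0$ it has a smooth metric $h^L$
with $\sq\Theta(L,h^L)\geq-\varepsilon\omega_0$.

Let $0\leq k\leq n-1$. The $\R$-line bundle $N\ts\sO_X(\sum a_iD_i)$ is
\emph{$k$-positive} if there are a smooth metric $h^N$ on $N$ and
smooth metrics on the $\sO_X(D_i)$, with curvature forms $\theta_i$,
such that
\begin{equation}\label{theta}
\theta:=\sq\Theta(N,h^N)+\sum_{i=1}^sa_i\theta_i
\end{equation}
is semipositive and of rank at least $n-k$ at every point of $X$.

Let $\sigma_i$ be the canonical section of $\sO_X(D_i)$. We multiply
the metrics by constants so that $\|\sigma_i\|\leq1$ on $X$. On $Y$ we
have $\theta_i=-\sq\p\bp\log\|\sigma_i\|^2$.

\subsection{Logarithmic forms and Serre duality}\label{logforms}
Every point of $X$ is the center of a coordinate polydisc $W$ in which,
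after renumbering the components, $D_j=\{z_j=0\}$ for $j\leq t$ and no
other component meets $W$. Here $t=0$ is allowed. Put
\[
\zeta_j=dz_j/z_j\quad(j\leq t),\qquad \zeta_j=dz_j\quad(j>t).
\]
The sheaf $\Om_X^p(\log D)$ is locally free, with frame
$\zeta_I=\zeta_{i_1}\wedge\dots\wedge\zeta_{i_p}$, $i_1<\dots<i_p$.

For a line bundle $E$ on $X$, let $A^{p,q}_{\log}(E)$ be the space of
smooth $(0,q)$-forms on $X$ with values in the holomorphic vector
bundle $\Om_X^p(\log D)\ts E$. By Dolbeault's theorem, the complex
$(A^{p,\bullet}_{\log}(E),\bp)$ computes
$H^\bullet(X,\Om_X^p(\log D)\ts E)$. Its elements restrict to ordinary
$E$-valued $(p,q)$-forms on $Y$, and closed elements restrict to
$\bp$-closed forms. We write $E^*(-D)=E^*\ts\sO_X(-D)$, where
$\sO_X(-D)$ is the ideal sheaf with local generator $z_1\cdots z_t$.
Thus $E^*(-D)=E^*$ over $Y$.

Serre duality \cite{Ser} states that, for a holomorphic vector bundle
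$V$ on $X$, integration of Dolbeault representatives is a perfect
pairing between $H^q(X,V)$ and $H^{n-q}(X,K_X\ts V^*)$. The frames
$\zeta_I$ show that the wedge product
\[
\Om_X^p(\log D)\ts\Om_X^{n-p}(\log D)(-D)\longrightarrow
\Om_X^n(\log D)(-D)=K_X
\]
is a perfect pairing of vector bundles. Since $D$ has measure zero, we
obtain the following statement.
\begin{enumerate}
\item[(SD)] A $\bp$-closed form $u\in A^{p,q}_{\log}(E)$ represents
zero in cohomology if and only if $\int_Yu\wedge v=0$ for every
$\bp$-closed $v\in A^{n-p,n-q}_{\log}(E^*(-D))$.
\end{enumerate}

\subsection{The Bochner--Kodaira--Nakano inequality}
Let $\omega$ be any K\"ahler form on $Y$, with volume form
$dV_\omega=\omega^n/n!$. Let $h$ be a smooth metric on $E|_Y$, and let
$\bp^*$ be the formal adjoint of $\bp$. Every smooth $E$-valued
$(p,q)$-form $w$ with compact support in $Y$ satisfies
\begin{equation}\label{BKN}
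\|\bp w\|^2+\|\bp^*w\|^2\geq
\int_Y\big\langle[\sq\Theta(E,h),\Lambda_\omega]w,w\big\rangle\,dV_\omega .
\end{equation}
If $\gamma_1,\dots,\gamma_n$ are the eigenvalues of $\sq\Theta(E,h)$
with respect to $\omega$ at a point, then the eigenvalues of the
Hermitian operator $[\sq\Theta(E,h),\Lambda_\omega]$ on $(p,q)$-forms
at that point are
\begin{equation}\label{eig}
\sum_{j\in J}\gamma_j-\sum_{j\notin I}\gamma_j,\qquad
I,J\subset\{1,\dots,n\},\quad |I|=p,\quad |J|=q.
\end{equation}
For both facts see \cite[Chapter VI, \S5 and Chapter VII, \S\S1--3]{Dem}.

\section{An $L^2$-type vanishing criterion}

The following criterion takes the place of the $L^2$ Dolbeault
isomorphism. Norms of $E^*$-valued forms are taken with the dual metric
$h^{-1}$.

\begin{theorem}\label{crit}
Let $E$ be a line bundle on $X$, let $h$ be a smooth metric on $E|_Y$,
and let $\omega$ be a K\"ahler form on $Y$. Fix $0\leq p\leq n$ and
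$1\leq q\leq n$. Suppose that
\begin{enumerate}
\item[(i)] there is a smooth proper function
$\varphi\colon Y\to[0,\infty)$ with $|\bp\varphi|_\omega\leq1$;
\item[(ii)] $[\sq\Theta(E,h),\Lambda_\omega]\geq c$ on $(p,q)$-forms,
for a constant $c>0$;
\item[(iii)] all elements of $A^{p,q}_{\log}(E)$ and of
$A^{n-p,n-q}_{\log}(E^*(-D))$ are square integrable on $Y$.
\end{enumerate}
Then $H^q(X,\Om_X^p(\log D)\ts E)=0$.
\end{theorem}

\begin{proof}
In the Hilbert space of square integrable $E$-valued $(p,q)$-forms on
$Y$, let $B$ be the closure of
$\{\bp f: f\in C_c^\infty(Y,\Lambda^{p,q-1}T^*Y\ts E)\}$. Let
$u\in A^{p,q}_{\log}(E)$ be $\bp$-closed. By (iii) we can write
$u=u'+w$ on $Y$, with $u'\in B$ and $w\perp B$. We claim that $w=0$.

In the sense of distributions on $Y$, we have $\bp^*w=0$ because
$w\perp B$, and $\bp w=0$ because $u$ and all elements of $B$ are
$\bp$-closed. The operator $\bp\bp^*+\bp^*\bp$ is elliptic, so $w$ is
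smooth on $Y$. Choose a smooth function $\chi\colon\R\to[0,1]$ equal to
$1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$\chi_\nu=\chi(\varphi/\nu)$. By (i), $\chi_\nu$ has compact support in
$Y$ and $|\bp\chi_\nu|_\omega\leq C/\nu$, where $C=\sup|\chi'|$. As
$\bp w=0$ and $\bp^*w=0$, both $\bp(\chi_\nu w)$ and
$\bp^*(\chi_\nu w)$ have pointwise norm at most
$|\bp\chi_\nu|_\omega|w|$. Hence \eqref{BKN} and (ii) give
\[
c\,\|\chi_\nu w\|^2\leq 2C^2\nu^{-2}\|w\|^2 .
\]
Letting $\nu\to\infty$ proves the claim.

Thus $u=\lim\bp f_\nu$ in $L^2$, where the $f_\nu$ are smooth with
compact support in $Y$. Let $v\in A^{n-p,n-q}_{\log}(E^*(-D))$ be
$\bp$-closed. By (iii) and the Cauchy--Schwarz inequality, the
functional $g\mapsto\int_Yg\wedge v$ is continuous on $L^2$. The form
$f_\nu\wedge v$ has bidegree $(n,n-1)$ and compact support, so
\[
\int_Yu\wedge v=\lim_{\nu\to\infty}\int_Y\bp f_\nu\wedge v
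=\lim_{\nu\to\infty}\int_Yd(f_\nu\wedge v)=0 .
\]
By (SD), the class of $u$ is zero.
\end{proof}

Condition (iii) follows from very rough bounds on $\omega$. For a
constant $R\geq1$, put
\begin{equation}\label{rho}
\rho=R-\sum_{i=1}^s\log\|\sigma_i\|^2 .
\end{equation}
This is a smooth proper function from $Y$ to $[R,\infty)$.

\begin{lemma}\label{int}
Let $\omega$ be a K\"ahler form on $Y$ with $\omega\geq c_0\omega_0$
for a constant $c_0>0$. Suppose that, near each point of $X$, the
coefficients of $\omega$ in the frame $\zeta_j\wedge\bar\zeta_l$ are
bounded. Let
\[
h=\rho\,\prod_{i=1}^s\|\sigma_i\|^{2b_i}\,h_0,\qquad 0<b_i<1,
\]
where $h_0$ is a smooth metric on $E$ over $X$. Then condition
\textup{(iii)} of Theorem \ref{crit} holds for all $p$ and $q$.
\end{lemma}

\begin{proof}
Since $X$ is compact, it suffices to work on a small polydisc $W$ as in
Section \ref{logforms}. Let $dV_e$ be the Euclidean volume form of $W$,
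and let $C$ denote constants that may change from one use to the next.
The lower bound on $\omega$ gives $|d\bar z_J|_\omega\leq C$. So for
any multi-indices $I$ and $J$, with $r=|I|$,
\begin{equation}\label{basic}
\begin{split}
|\zeta_I\wedge d\bar z_J|_\omega^2\,dV_\omega
\leq C\,|\zeta_I|_\omega^2\,dV_\omega
&=C\,(\sqrt{-1})^{r^2}\zeta_I\wedge\bar\zeta_I\wedge
\frac{\omega^{n-r}}{(n-r)!}\\
&\leq \frac{C\,dV_e}{|z_1\cdots z_t|^2}.
\end{split}
\end{equation}
The equality is the usual formula for the norm of an $(r,0)$-form. The
last inequality holds because, by the assumption on the coefficients of
$\omega$, the form $\zeta_I\wedge\bar\zeta_I\wedge\omega^{n-r}$ is a
bounded multiple of
$\zeta_1\wedge\bar\zeta_1\wedge\dots\wedge\zeta_n\wedge\bar\zeta_n$.

Trivialize $E$ on $W$. An element $u\in A^{p,q}_{\log}(E)$ is a
combination of the forms $\zeta_I\wedge d\bar z_J$ with bounded
coefficients. An element $v\in A^{n-p,n-q}_{\log}(E^*(-D))$ is
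$z_1\cdots z_t$ times such a combination. The weight $h$ is comparable
to $\rho\prod_{j\leq t}|z_j|^{2b_j}$, and
$1\leq\rho\leq C\prod_{j\leq t}(1+|\log|z_j||)$. Therefore
\eqref{basic} gives
\begin{align*}
|u|^2_{\omega,h}\,dV_\omega
&\leq C\prod_{j\leq t}|z_j|^{2b_j-2}\big(1+\big|\log|z_j|\big|\big)\,dV_e,\\
|v|^2_{\omega,h^{-1}}\,dV_\omega
&\leq C\prod_{j\leq t}|z_j|^{-2b_j}\,dV_e .
\end{align*}
The first bound is integrable because $b_j>0$, and the second because
$b_j<1$.
\end{proof}

\section{The logarithmic vanishing theorem}

It remains to write down metrics to which Theorem \ref{crit} applies.

\begin{theorem}[=Theorem \ref{main}]\label{van}
If $L$ is nef and $N\ts\sO_X(\sum a_iD_i)$ is $k$-positive, with all
$a_i\in[0,1]$, then
\[
H^q(X,\Om_X^p(\log D)\ts L\ts N)=0\qquad\text{whenever } p+q\geq n+k+1.
\]
\end{theorem}

\begin{proof}
We may assume $p,q\leq n$, and then $q\geq1$. Let
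$0\leq\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues, with respect
to $\omega_0$, of the form $\theta$ in \eqref{theta}. The function
$\lambda_{k+1}$ is continuous and positive on $X$. After replacing
$\omega_0$ by a small constant multiple, we may assume that
$\lambda_{k+1}\geq2n$ everywhere.

Put $\delta=1/(2n+1)$. Choose a smooth metric $h^L$ on the nef bundle
$L$, numbers $b_i\in(0,1)$ close to $a_i$, and a large $R\geq1$, so
that on $X$
\begin{equation}\label{choices}
\begin{gathered}
\sq\Theta(L,h^L)\geq-\frac{\delta}{3}\,\omega_0,\qquad
\sum_i(b_i-a_i)\theta_i\geq-\frac{\delta}{3}\,\omega_0,\\
\sum_i\theta_i\leq\frac{\delta R}{3}\,\omega_0 .
\end{gathered}
\end{equation}
Let $E=L\ts N$, let $\rho$ be as in \eqref{rho}, and define on $Y$
\[
\varphi=\log\rho,\qquad
h=\rho\,\prod_i\|\sigma_i\|^{2b_i}\,h^Lh^N,\qquad
\omega=\omega_0+\sq\Theta(E,h).
\]
Since $\sq\p\bp\rho=\sum_i\theta_i$, we have
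\begin{equation}\label{omega}
\begin{split}
\omega=\omega_0+\theta&+\sq\Theta(L,h^L)+\sum_i(b_i-a_i)\theta_i\\
&-\frac1\rho\sum_i\theta_i+\sq\p\varphi\wedge\bp\varphi .
\end{split}
\end{equation}
By \eqref{choices} and $\rho\geq R$, it follows that
\begin{equation}\label{lower}
\omega\geq\theta+(1-\delta)\omega_0+\sq\p\varphi\wedge\bp\varphi .
\end{equation}
In particular, the closed form $\omega$ is K\"ahler. We now check the
three conditions of Theorem \ref{crit}.

\smallskip
(i) The function $\varphi\geq0$ is proper. By \eqref{lower} we have
$\sq\p\varphi\wedge\bp\varphi\leq\omega$, that is,
$|\bp\varphi|_\omega\leq1$.

\smallskip
(ii) Let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $\omega_0$ with
respect to $\omega$. The trace $\tr_\omega\omega_0$ decreases as
$\omega$ increases, so \eqref{lower} gives
\[
\sum_{j=1}^n\mu_j=\tr_\omega\omega_0
\leq\sum_{j=1}^n\frac1{\lambda_j+1-\delta}
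\leq\frac{k}{1-\delta}+\frac{n-k}{2n}=k+\frac12 .
\]
The eigenvalues of $\sq\Theta(E,h)=\omega-\omega_0$ with respect to
$\omega$ are $\gamma_j=1-\mu_j$. Hence each of the numbers \eqref{eig}
satisfies
\[
\sum_{j\in J}(1-\mu_j)-\sum_{j\notin I}(1-\mu_j)
\geq q-(n-p)-\sum_{j=1}^n\mu_j\geq\frac12 .
\]

\smallskip
(iii) By \eqref{lower}, $\omega\geq(1-\delta)\omega_0$. On a polydisc
$W$ as in Section \ref{logforms}, the form
$\p\rho+\sum_{j\leq t}\zeta_j$ is smooth across $D$. As $\rho\geq1$,
the form $\p\varphi=\p\rho/\rho$ has bounded coefficients in the frame
$\zeta_j$, after shrinking $W$. Every term of \eqref{omega} except the
last is a smooth form on $X$ times a bounded function. Thus $\omega$
has bounded coefficients in the frame $\zeta_j\wedge\bar\zeta_l$, and
Lemma \ref{int} applies.

\smallskip
Theorem \ref{crit} now gives $H^q(X,\Om_X^p(\log D)\ts E)=0$.
\end{proof}

\section{Applications}

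The consequences of Theorem \ref{main} drawn in \cite{HLWY} are now
independent of the $L^2$ Dolbeault isomorphism as well. Taking all
$a_i=0$ gives the logarithmic Girbau theorem, which contains
Norimatsu's theorem as the case $k=0$, $L=\sO_X$. We also record the
statement of Kawamata--Viehweg type, together with its dual.

\begin{corollary}[{cf. \cite[Theorem 1.5]{HLWY}}]
Let $F$ be a line bundle on $X$ and let $c_1,\dots,c_s$ be real numbers
such that $F\ts\sO_X(-\sum c_iD_i)$ is $k$-positive. Put
$G=\sum\lfloor c_i\rfloor D_i$. Then
\begin{align*}
H^q\big(X,\Om_X^p(\log D)\ts F\ts\sO_X(-D-G)\big)&=0
&&\text{if } p+q>n+k,\\
H^q\big(X,\Om_X^p(\log D)\ts F^*\ts\sO_X(G)\big)&=0
&&\text{if } p+q<n-k.
\end{align*}
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem \ref{van} with $L=\sO_X$,
$N=F\ts\sO_X(-D-G)$ and $a_i=1+\lfloor c_i\rfloor-c_i\in(0,1]$. The
second follows by the duality of Section \ref{logforms}, because
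$N^*(-D)=F^*\ts\sO_X(G)$.
\end{proof}

\end{document}
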